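\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\symd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that the locally quaternion group is a $B$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B07; Secondary 20B15, 05C25}
\keywords{$B$-group, primitive permutation group, locally quaternion group, Cayley graph}

\begin{abstract}
A $B$-group is a group that cannot be a regular subgroup of a primitive
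permutation group unless the latter is doubly transitive. Sutherland has shown
that the locally quaternion group is a $B$-group, the first countably infinite
one known. We give a short proof of this theorem. As in the original proof, the
aim is to make the conjugates of the central involution commute in the
automorphism group of an orbital graph. The new step is a propagation argument
along the vertices that distinguish a pair. With it, the limit arguments, the
finite permutation models and the path tables of the original proof are no
longer needed.
\end{abstract}

\maketitle

\section{Introduction}

Following Wielandt \cite[Definition~25.1]{Wielandt}, we call a group a
\emph{$B$-group} if the only primitive permutation groups in which it occurs as
a regular subgroup are doubly transitive. Problem~13.30 of the Kourovka Notebook
\cite{Kourovka} asks for a countably infinite example, and Sutherland
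\cite{Sutherland} recently found one. Write $A$ for the Pr\"ufer $2$-group and
$c$ for its element of order two. The example is the \emph{locally quaternion
group}
\[
Q=\langle A,b\mid b^2=c,\ b^{-1}ab=a^{-1}\ (a\in A)\rangle .
\]

\begin{theorem}[Sutherland]\label{thm:main}
Let $G$ be a primitive permutation group with a regular subgroup isomorphic to
$Q$. Then $G$ is doubly transitive.
\end{theorem}

The proof in \cite{Sutherland} divides early into two long branches, according
to the order of a finite subgroup $H$ of $A$. The branch $|H|\ge4$ uses
pointwise limits of automorphisms, computations in $S_6$ and $S_8$, Jordan's
prime-cycle theorem, the Baer--Suzuki theorem and Dietzmann's lemma. The branch
$|H|=2$ rests on a theorem about binary sequences, proved with twelve tables of
paths.

We give a complete proof that uses none of these. Its main part does not depend
on $|H|$, and what remains of each branch is one short lemma. Apart from
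elementary facts, we quote only Wielandt's theorem on finitary permutations,
which \cite{Sutherland} also uses.

\subsection{Idea of the proof}

A counterexample gives a Cayley graph of $Q$ with a primitive automorphism group
$P$. We show that the conjugates of $c$ in $P$ commute, and then that they
cannot.

\begin{itemize}
\item \emph{Half-flips.} Multiplication by $c$ is the product of two
  automorphisms, supported on the two cosets of $A$. So each conjugate of $c$ is
  a perfect matching that comes with a partition of the vertices into two
  \emph{sides}.
\item \emph{Propagation.} The vertices adjacent to exactly one of $p$ and $cp$
  lie on the side of $p$, and repeated steps to such vertices reach that whole
  side. An automorphism fixing $p$ and $cp$ must keep these vertices on their
  side.
\item \emph{Corners.} Given two conjugates $x,y$ of $c$, call a vertex a
  \emph{corner} if each matching carries it across the partition of the other.
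  A corner produces a $3$-cycle in a product of two half-flips, and propagation
  then forces $x$ to interchange the sides of $y$. If there is no corner, a
  commutator of half-flips vanishes. In both cases $(xy)^4=1$.
\item \emph{The two branches.} If there is no corner, an element of order four
  shows that $x$ preserves the sides of $y$. It is a square root of a half-flip
  when $|H|\ge4$, and a square root of $c$ when $|H|=2$.
\item \emph{The affine action.} So $x$ and $y$ always commute, and $P$ is an
  affine group over $\F_2$. An element of order eight in $A$ rules this out.
\end{itemize}

\subsection{Structure of the paper}

Sections~\ref{s:setup} and~\ref{s:half} construct the graph and its half-flips.
The main new argument is in Section~\ref{s:corners}. Section~\ref{s:branches}
deals with the two branches, and Section~\ref{s:proof} finishes the proof.

\subsection{Historical remarks}

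The finite theory began with Burnside and Schur; see \cite[\S25]{Wielandt} and
\cite{Wildon}. Scott \cite{Scott} showed that the finite dicyclic groups are
$B$-groups. Cameron and Johnson \cite{CameronJohnson} showed that large classes
of countably infinite groups, including all the abelian ones, contain no
$B$-group, and early in 2026 Cameron still listed the existence question as open
\cite[Question~6.1]{Cameron}. As \cite{Sutherland} points out, the half-flips
appear in work of Watkins \cite{Watkins} and of Leemann and de la Salle
\cite{LS} on automorphisms of Cayley graphs.

We owe the framework to \cite{Sutherland}. The graph, the invariants $H$ and $U$
and the rigidity lemma of Sections~\ref{s:setup} and~\ref{s:half} come from that
paper, as does the plan of proving $(xy)^4=1$ and then commutativity. There are
four more specific debts.
\begin{itemize}
\item Lemma~\ref{lem:two-power} is a conditional form of
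  \cite[Theorem~4.12]{Sutherland}, which is proved there for $|H|\ge4$.
\item The commutator in Proposition~\ref{prop:nocorner}, and the way it is shown
  to vanish once it fixes a side, are those of
  \cite[Proposition~4.14]{Sutherland}.
\item Lemma~\ref{lem:small} follows the outline of \cite[Lemma~6.10 and
  Proposition~6.11]{Sutherland}: four pairs are aligned with two cosets, and an
  element of order three results.
\item Lemma~\ref{lem:affine} takes the place of \cite[Lemma~6.14]{Sutherland}.
\end{itemize}
Everything we use from that paper is proved again below. New here are the proof
of Lemma~\ref{lem:two-power}, the dichotomy by corners, the argument of
Lemma~\ref{lem:big}, the alignment by a character (in the manner of Burnside's
method, see \cite{Wildon}), and the computation in Lemma~\ref{lem:affine}.

\subsection{Conventions}

Permutations are written on the left, so $fg$ means $g$ followed by $f$. We
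identify each element of $Q$ with the permutation of $Q$ given by left
multiplication. A permutation $g$ \emph{preserves} a set $C$ if $gC=C$, and its
\emph{support} is the set of points it moves. If $x$ is an involution without
fixed points, the sets $\{p,xp\}$ are the \emph{$x$-pairs}. The neighbourhood of
a vertex $p$ is $N(p)$.

We use freely that the subgroups of $A$ form a chain, that the proper ones are
finite and cyclic, and that none of the proper ones has finite index.

\section{Setup and reduction}\label{s:setup}

Put $B=Ab=Q\setminus A$. The element $c$ is central in $Q$. Every $q\in B$
satisfies $q^2=c$, so $q^{-1}=cq$.

Assume from now on that Theorem~\ref{thm:main} fails for a group $G$. We may
take $G$ to act on the set $Q$ and to contain the left multiplications. Let
$\Gamma$ be the graph whose edges are the images of $\{1,c\}$ under $G$, and put
$P=\Aut\Gamma$. Since $c$ interchanges the vertices $1$ and $c$, the group $G$ is
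transitive on ordered pairs of adjacent vertices. It is not doubly transitive,
so $\Gamma$ is not complete. The group $P$ contains $G$ and is therefore
primitive.

Let $S=N(1)$, so that $N(p)=pS$ and $S=S^{-1}$. Define
\[
T=S\cap B,\qquad H=\{h\in A:hT=T\},\qquad U=S\symd cS .
\]
Then $pU$ is the set of vertices adjacent to exactly one of $p$ and $cp$. It is
a union of $c$-pairs. Also $c\in U$, because $c\in S$ and $1\notin S$.

\begin{theorem}[Wielandt; see {\cite[Theorem~3.3D]{DixonMortimer}}]\label{thm:wielandt}
A primitive permutation group on an infinite set that has a nonidentity element
of finite support contains all even permutations of finite support. In
particular it is doubly transitive.
\end{theorem}

\begin{lemma}[The two invariants]\label{lem:invariants}
The subgroup $H$ is finite and contains $c$. The set $U$ lies in $A$ and
generates $A$.
\end{lemma}

\begin{proof}
We have $T=T^{-1}=cT$. Hence $c\in H$ and $U\subseteq A$.

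Both $\Gamma$ and its complement have edges, so both are connected, by
primitivity. Thus each has an edge between $A$ and $B$, which gives
$\varnothing\ne T\ne B$. As $A$ is transitive on $B$, it follows that $H\ne A$.
So $H$ is finite.

Let $L=\langle U\rangle$, and consider the permutation that acts as $c$ on $L$
and fixes all other vertices. It is an automorphism: if $p\in L$ and
$q\notin L$, then $q\notin pU$, so $q$ is adjacent to both or neither of $p$ and
$cp$. Since $P$ is not doubly transitive, Theorem~\ref{thm:wielandt} shows that
$L$ is infinite. Hence $L=A$.
\end{proof}

\begin{lemma}[Propagation]\label{lem:prop}\leavevmode
\begin{enumerate}
\item If $p\in A$ and $g\in P$ fixes $p$ and $cp$, then $g$ maps $pU$ into $A$.
\item If $Z$ is a nonempty subset of $A$ with $ZU\subseteq Z$, then $Z=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $g$ preserves $N(p)\symd N(cp)=pU$, which lies in $A$. For (2), the
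elements of $U$ have finite order and generate $A$, so every element of $A$ is a
product of them.
\end{proof}

\section{The half-stabilizer}\label{s:half}

For $h\in H$, let $k_h$ be the permutation that multiplies $A$ by $h$ and fixes
$B$ pointwise.

\begin{lemma}[Rigidity]\label{lem:rigid}
The group $K$ of elements of $P$ with support in $A$ is $\{k_h:h\in H\}$.
\end{lemma}

\begin{proof}
For $p\in A$ we have $N(p)\cap B=pT$. So two vertices of $A$ have the same
neighbours in $B$ exactly when they lie in the same coset of $H$. It follows
that each $k_h$ lies in $K$, and that $K$ preserves every coset of $H$ in $A$.

Let $p\in A$ and $q\in pU$. The set $N(q)\cap pH$ contains exactly one of $p$ and
$cp$. It is therefore not invariant under $c$, and so not under any nontrivial
subgroup of $H$. Hence its translates $N(hq)\cap pH$, for $h\in H$, are
distinct. Thus an element of $K$ that fixes $pH$ pointwise also fixes $qH$
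pointwise. By Lemma~\ref{lem:prop}(2), $K$ acts faithfully on $H$, so $K$ is
finite.

The group $A$ normalizes $K$ and has no proper subgroup of finite index, so it
centralizes $K$. For $g\in K$ and $a\in A$ this gives $g(a)=a\,g(1)$, where
$g(1)\in H$. Hence $g=k_{g(1)}$.
\end{proof}

\begin{definition}[Sides and half-flips]
A \emph{side} is a set $gA$ with $g\in P$. Since $B=bA$, the complement of a side
is a side. For a side $C$, let $K_C$ be the group of elements of $P$ with support
in $C$. It is conjugate to $K$, so it has a unique involution, the
\emph{half-flip} $\tau_C$.
\end{definition}

\begin{corollary}[Properties of half-flips]\label{cor:half}
Let $C$ be a side, $D$ its complement, and $g\in P$.
\begin{enumerate}
\item $K_C$ is cyclic of order $|H|$, and each of its nonidentity elements has
  support exactly $C$.
\item $g\tau_Cg^{-1}=\tau_{gC}$. Hence the conditions $gC=C$,
  $g\tau_C=\tau_Cg$ and $g\tau_D=\tau_Dg$ are equivalent, and they imply that
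  $g$ normalizes $K_C$.
\item $y=\tau_C\tau_D=\tau_D\tau_C$ is conjugate to $c$ in $P$, and every
  conjugate of $c$ has this form. If $gC=C$ or $gC=D$, then $g$ commutes with
  $y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Lemma~\ref{lem:rigid} up to conjugacy, and (2) follows from
$gK_Cg^{-1}=K_{gC}$. For (3), $\tau_A=k_c$ acts as $c$ on $A$, and
$\tau_B=b\tau_Ab^{-1}$ acts as $c$ on $B$. So $\tau_A\tau_B=\tau_B\tau_A=c$. Now
conjugate and apply (2).
\end{proof}

\section{Corners and the fourth-power bound}\label{s:corners}

In this section and the next, $C$ is an arbitrary side, $D$ is its complement,
and
\[
x=\tau_A\tau_B=c,\qquad y=\tau_C\tau_D .
\]
Each $x$-pair lies in $A$ or in $B$, and each $y$-pair lies in $C$ or in $D$.

\begin{definition}[Corners]
An $x$-pair is \emph{crossing} if it meets both $C$ and $D$. A $y$-pair is
\emph{crossing} if it meets both $A$ and $B$. A \emph{corner} is a vertex whose
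$x$-pair and $y$-pair are both crossing.
\end{definition}

Since $P$ is transitive on sides, what we prove about $(A,C)$ holds for every
ordered pair of sides. We may therefore interchange $A$ with $B$, or $C$ with
$D$, or $(A,B,x)$ with $(C,D,y)$. These symmetries do not change the set of
corners.

\begin{lemma}[Cycles of $2$-power length]\label{lem:two-power}
Suppose that $A\cap D$ contains an $x$-pair. Then every cycle of
$r=\tau_B\tau_C$ that meets $A$ has finite length, equal to a power of two.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $p\in A$ such that some $r^{2^n}$ fixes both $p$ and $xp$.
It is nonempty, because $r$ fixes $A\cap D$ pointwise.

Let $p\in Z$, let $g=r^{2^n}$ fix $p$ and $xp$, and let $q\in pU$. By
Lemma~\ref{lem:prop}(1), both $q$ and $gq$ lie in $A$, so $\tau_B$ fixes them.
Since $\tau_B$ inverts $g$,
\[
gq=\tau_Bgq=g^{-1}\tau_Bq=g^{-1}q .
\]
Thus $g^2$ fixes $pU$ pointwise. As $pU$ is a union of $x$-pairs, it lies in $Z$.
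By Lemma~\ref{lem:prop}(2), $Z=A$.
\end{proof}

\begin{proposition}[One corner]\label{prop:corner}
If there is a corner, then $xC=D$.
\end{proposition}

\begin{proof}
By symmetry we may take a corner $q\in B\cap C$. Then $xq\in B\cap D$ and
$yq\in A\cap C$. On $\{q,xq,yq\}$ the half-flips $\tau_B$ and $\tau_C$ act as the
transpositions $(q\ \,xq)$ and $(q\ \,yq)$. So $\tau_B\tau_C$ has a $3$-cycle
that meets both $A$ and $D$. By Lemma~\ref{lem:two-power}, $A\cap D$ contains no
$x$-pair. By the same lemma with $(A,B,x)$ and $(D,C,y)$ interchanged, it
contains no $y$-pair. Hence every vertex of $A\cap D$ is a corner.

The set $A\cap D$ is nonempty. Otherwise $\tau_D\in K_B$, so $D=B$ by
Corollary~\ref{cor:half}(1), contrary to $q\in B\cap C$. We can therefore repeat
the argument from a corner in $A\cap D$, and find that every vertex of $B\cap C$
is a corner as well.

Let $Z$ be the union of the $x$-pairs contained in $A\cap C$, and let $p\in Z$.
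The half-flip $\tau_D$ fixes $p$ and $xp$, so it maps $pU$ into $A$. But it maps
the corners in $A\cap D$ into $B$. Hence $pU\subseteq A\cap C$, and so
$pU\subseteq Z$. Since $Z\ne A$, Lemma~\ref{lem:prop}(2) shows that $Z$ is empty.
By symmetry, $B\cap D$ contains no $x$-pair either. So every $x$-pair is
crossing, that is, $xC=D$.
\end{proof}

\begin{proposition}[No corner]\label{prop:nocorner}
Suppose that there is no corner, and put $A'=\tau_CA$ and $B'=\tau_CB$.
\begin{enumerate}
\item Each of $\tau_A,\tau_B$ commutes with each of $\tau_{A'},\tau_{B'}$.
\item $x$ preserves $yA$, and $y$ preserves $xC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $p\in D$. Either $xp\in D$, and then $\tau_C$ fixes $xp$; or the $x$-pair
of $xp$ is crossing, and then its $y$-pair is not. In both cases the four
vertices $p=\tau_Cp$, $xp$ and $\tau_Cxp$ lie all in $A$ or all in $B$.

If $p\in A$, then $\tau_B$ fixes both $p$ and $\tau_{A'}p=\tau_Cxp$. If $p\in B$,
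then $p$ and $\tau_Bp=xp$ lie in $B'$, so $\tau_{A'}$ fixes both. In either case
the orbit of $p$ under $\langle\tau_B,\tau_{A'}\rangle$ has two points. Hence
$k=(\tau_B\tau_{A'})^2$ fixes $D$ pointwise, that is, $k\in K_C$.

Suppose that $k\ne1$. Then its support is $C$. Since $\tau_B$ inverts $k$, it
preserves $C$, and so commutes with $\tau_C$. But then $A'=A$ and $k=x^2=1$, a
contradiction. Thus $\tau_B$ commutes with $\tau_{A'}$, and
Corollary~\ref{cor:half}(2) gives the other three commutations.

(2) By (1), $x$ preserves $\tau_CA$, and by symmetry it preserves $\tau_DA$. So it
preserves $A\symd\tau_CA\symd\tau_DA$. This set equals $yA$, as one checks
separately inside $C$ and inside $D$. The second assertion follows by symmetry.
\end{proof}

\begin{corollary}[Fourth-power bound]\label{cor:four}
The product of any two conjugates of $c$ in $P$ has order dividing four.
\end{corollary}

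\begin{proof}
It suffices to consider $xy$. We use Corollary~\ref{cor:half}(3). If there is a
corner, then $xC=D$, so $x$ commutes with $y$. If not, then $x$ preserves the
side $yA$, so it commutes with $\tau_{yA}\tau_{yB}=yxy$. In both cases
$(xy)^4=1$.
\end{proof}

\section{The branches \texorpdfstring{$|H|\ge4$ and $|H|=2$}{|H|>=4 and |H|=2}}\label{s:branches}

We now show that in the absence of corners no $x$-pair is crossing. By symmetry
it is enough to exclude a crossing $x$-pair contained in $A$.

\begin{lemma}[A square root of the half-flip]\label{lem:big}
If $|H|\ge4$ and there is no corner, then no $x$-pair is crossing.
\end{lemma}

\begin{proof}
Let $\{p,xp\}\subseteq A$ be crossing. Choose $\zeta\in K_A$ of order four, so
that $\zeta^2=\tau_A$. One of $C,D$ contains $\zeta p$ together with exactly one
of $p$ and $xp$. After replacing $(p,\zeta)$ by $(xp,\zeta^{-1})$ and
interchanging $C$ and $D$ as needed, we have
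\[
p,\ \zeta p\in D,\qquad xp\in C .
\]
Define $A'$ and $B'$ as in Proposition~\ref{prop:nocorner}, and put
$\eta=\tau_C\zeta\tau_C\in K_{A'}$. Then $\eta p=\zeta p$ and
$\eta^2p=\tau_Cxp$.

By Proposition~\ref{prop:nocorner}(1), $\tau_{B'}$ normalizes the cyclic group
$K_A$, so it centralizes or inverts $\zeta$. It fixes $p$ and $\zeta p$, since
these lie in $A'$, and $\zeta p\ne\zeta^{-1}p$. So it centralizes $\zeta$. Hence
$\zeta$ preserves $A'$ and normalizes $K_{A'}$, which gives
$\zeta\eta=\eta^{\pm1}\zeta$. Evaluating at $p$, we obtain
\[
xp=\zeta\eta p=\eta^{\pm1}\eta p\in\{p,\ \tau_Cxp\}.
\]
This is impossible, because $x$ moves $p$ and $\tau_C$ moves $xp$.
\end{proof}

\begin{lemma}[A square root of $c$]\label{lem:small}
If $|H|=2$ and there is no corner, then no $x$-pair is crossing.
\end{lemma}

\begin{proof}
Let $p_0\in A$ lie in a crossing $x$-pair. Put $p_{2i+1}=xp_{2i}$ and
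$p_{2i+2}=yp_{2i+1}$. By Corollary~\ref{cor:four}, the indices can be read modulo
$8$. Let $d\in A$ have order four.

\emph{Step 1: a linear relation.} The union of the crossing $x$-pairs is
$C\symd xC$. This set is preserved by $x$, and also by $y$, by
Proposition~\ref{prop:nocorner}(2). So the $x$-pair of every $p_i$ is crossing.
As there is no corner, the $y$-pair of $p_i$ is not crossing. Hence all the
$p_i$ lie in $A$. Moreover one of $C,D$ contains $p_1,p_2,p_5,p_6$, and the other
contains $p_3,p_4,p_7,p_0$. Write $a_i=p_{2i}$, so that
$\{p_{2i},p_{2i+1}\}=a_i\langle c\rangle$. Neither $a_1$ nor $a_3$ lies in
$a_0\langle c\rangle$, since a crossing $x$-pair cannot be a $y$-pair.

The neighbourhood in $B$ of both $p_{2i}$ and $p_{2i+1}$ is $a_iT$. Let $f_i$ be
its indicator function. Every $q\in B$ is fixed by one of $\tau_C,\tau_D$. One of
these automorphisms swaps $p_1,p_2$ and swaps $p_5,p_6$; the other swaps
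$p_3,p_4$ and swaps $p_7,p_0$. So at $q$ we have either $f_0=f_1$ and $f_2=f_3$,
or $f_1=f_2$ and $f_3=f_0$. Therefore
\begin{equation}\label{eq:relation}
f_0+f_2=f_1+f_3 .
\end{equation}

\emph{Step 2: alignment.} The finite cyclic group
$L=\langle d,a_0,a_1,a_2,a_3\rangle$ acts by translation on the complex
functions on $B$, and $f_i=a_i\one_T$. Write $\one_T=\sum_\chi\phi_\chi$, where
$\chi$ runs over the characters of $L$ and $a\phi_\chi=\chi(a)\phi_\chi$ for
$a\in L$. As $H=\langle c\rangle$, the function $\one_T$ is fixed by $c$ but not
by $d$. So some $\chi$ with $\phi_\chi\ne0$ has $\chi(c)=1$ and $\chi(d)=-1$. Its
kernel is then $\langle c\rangle$. The $\chi$-component of \eqref{eq:relation}
gives
\[
\chi(a_0)+\chi(a_2)=\chi(a_1)+\chi(a_3).
\]
A nonzero complex number is a sum of two numbers of modulus one in at most one
way, up to order. Since $\chi(a_0)$ differs from $\chi(a_1)$ and $\chi(a_3)$,
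both sides are zero. Thus $a_2\in da_0\langle c\rangle$ and
$a_3\in da_1\langle c\rangle$. In other words,
\[
Y=\{p_0,p_1,p_4,p_5\}\qquad\text{and}\qquad yY=\{p_2,p_3,p_6,p_7\}
\]
are cosets of $\langle d\rangle$.

\emph{Step 3: an element of order three.} It follows that $d$ and $ydy$ both act
on $Y$ as $4$-cycles. Their squares $x$ and $yxy$ differ on $Y$, since they send
$p_0$ to $p_1$ and to $p_5$ respectively. Under the homomorphism $S_4\to S_3$, two
$4$-cycles with different squares map to different transpositions. So the order
of $d^{-1}ydy$ on $Y$ is divisible by three. But this element is the product of
$d^{-1}yd$ and $y$, two conjugates of $c$. This contradicts
Corollary~\ref{cor:four}.
\end{proof}

\begin{theorem}[Commuting conjugates]\label{thm:commute}
Any two conjugates of $c$ in $P$ commute.
\end{theorem}

\begin{proof}
It suffices to consider $x$ and $y$. If there is a corner, then $xC=D$ by
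Proposition~\ref{prop:corner}. If there is none, then $xC=C$ by
Lemma~\ref{lem:big} or Lemma~\ref{lem:small}, since $|H|$ is a power of two and
at least two. In both cases $x$ commutes with $y$, by
Corollary~\ref{cor:half}(3).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\begin{lemma}[Affine lemma]\label{lem:affine}
No regular elementary abelian normal $2$-subgroup of $P$ contains $c$.
\end{lemma}

\begin{proof}
Let $V$ be such a subgroup. The bijection $n\mapsto n(1)$ from $V$ to $Q$ makes
$Q$ a vector space over $\F_2$. We write its addition as $\oplus$; the zero vector
is the vertex $1$. The elements of $V$ are the translations, so $cp=c\oplus p$
for all $p$. Since $P$ normalizes $V$, its elements are affine maps, and so they
respect sums of three vectors. In particular $A$, the fixed set of $\tau_B$, is
closed under such sums.

Let $a\in A$ have order eight, and put $e=a\oplus a^2\oplus a^3\in A$.
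Multiplication in $A$ is commutative and distributes over sums of three vectors,
so
\[
e^2=\bigoplus_{i,j=1}^{3}a^{i+j}=a^2\oplus a^4\oplus a^6
   =a^2\oplus c\oplus(c\oplus a^2)=1 .
\]
Hence $e=1$ or $e=c$. In both cases multiplication by $e$ is translation by $e$.
Therefore
\[
a^2\oplus a^3\oplus a^4=ae=ea=e\oplus a=a^2\oplus a^3 .
\]
So $a^4=c$ is the zero vector $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails, and let $P$ be the primitive group constructed
in Section~\ref{s:setup}. By Theorem~\ref{thm:commute}, the conjugates of $c$
generate an elementary abelian normal $2$-subgroup $V\ne1$ of $P$. Primitivity
makes $V$ transitive, and a transitive abelian permutation group is regular.
This contradicts Lemma~\ref{lem:affine}.
\end{proof}

\end{document}
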